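\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\bfxi}{\underline{\xi}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Dtau}{$(\mathrm{D}_\tau)$}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem*{ThA}{Theorem A}

\title[Linear forms with prescribed growth]{Linear forms with prescribed growth: the exact threshold in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischler and Rivoal have constructed linear forms in $1$ and $\xi$ with prescribed growth and decrease, under a strict inequality on the irrationality exponent of $\xi$. We replace this inequality with a necessary and sufficient condition, and extend the result to any number of variables. For geometric rates the condition is then still necessary, except for an explicit family of rates given by Pisot numbers, and each of these is a true exception. It follows that the four multivariate exponents of Fischler and Rivoal coincide at every point. We also sharpen Nesterenko's linear independence criterion with two exponents, and show that the new bound is optimal.
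\end{abstract}

\maketitle

\section{Introduction}

Many irrationality proofs, Ap\'ery's for $\zeta(3)$ among them \cite{Apery}, produce integers $u_n$, $v_n$ such that $|u_n\xi-v_n|^{1/n}\to\al$ and $\limsup|u_n|^{1/n}\le\beta$, with $0<\al<1<\beta$. The irrationality exponent of $\xi$ then satisfies $\mu(\xi)\le 1+1/\tau$, where
\begin{equation}\label{eqtau}
\tau=-\frac{\log\al}{\log\beta}.
\end{equation}
Fischler and Rivoal proved the following converse \cite[Theorems 1 and 2]{FR}. Here and below, $(Q_n)$ and $(\eps_n)$ are sequences of positive real numbers with $Q_n\to+\infty$ and $\eps_n\to0$.

\begin{ThA}
Let $\xi\in\R\setminus\Q$ and $\tau>0$ satisfy $\mu(\xi)<1+1/\tau$. If $\eps_n\ge Q_n^{-\tau+o(1)}$, there exist integers $u_n$, $v_n$ with $u_n\sim Q_n$ and $u_n\xi-v_n\sim\eps_n$.
\end{ThA}

This leaves open the critical case $\mu(\xi)=1+1/\tau$, and the case of several numbers, about which questions are asked in \cite[\S4.3]{FR}. Fischler, Hussain, Kristensen and Levesley \cite{FHKL} obtained a multivariate converse for almost all points, up to powers of logarithms, and for algebraic points, up to $Q_n^{o(1)}$ (see also \cite{Chanta2}). They asked for a result valid at every point. In this text we deal with both problems.

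Let $r\ge1$ and $\bfxi=(1,\xi_1,\ldots,\xi_r)$, where the real numbers $\xi_j$ are not all rational; if $r=1$ we write $\xi=\xi_1$. We denote by $\|x\|$ the distance from $x$ to $\Z$, and put $\|q\bfxi\|=\max_j\|q\xi_j\|$. The relevant condition is
\begin{equation}\tag{$\mathrm{D}_\tau$}
\lim_{q\to+\infty}q^{1/\tau}\|q\bfxi\|=+\infty .
\end{equation}
Let $\omega_0(\bfxi)$ be the supremum of those $\omega$ for which $\|q\bfxi\|\le q^{-\omega}$ infinitely often, so that $\omega_0(\bfxi)=\mu(\xi)-1$ if $r=1$. Then \Dtau{} holds for $\tau<1/\omega_0(\bfxi)$ and fails for $\tau>1/\omega_0(\bfxi)$.

\begin{Th}\label{th1}
Let $\xi\in\R\setminus\Q$ and $0<\al<1<\beta$, and define $\tau$ by \eqref{eqtau}. There exist integers $u_n$, $v_n$ with $u_n\sim\beta^n$ and $u_n\xi-v_n\sim\al^n$ if, and only if, \Dtau{} holds.
\end{Th}

When $\mu(\xi)=\mu=1+1/\tau>2$, both answers occur: define the continued fraction of $\xi$ by $a_{k+1}=\lceil q_k^{\mu-2}/k\rceil$, or by $a_{k+1}=\lceil q_k^{\mu-2}\rceil$, where $q_k$ is the denominator of the $k$-th convergent.

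The next statement deals with arbitrary rates. Unless otherwise stated, linear forms $L=\ell_0X_0+\cdots+\ell_rX_r$ have integer coefficients, and $H(L)=\max_j|\ell_j|$. We let
$$\Delta_n=\min_{q\ge1}\ \max\big(q\eps_n,\ Q_n\|q\bfxi\|\big).$$

\begin{Th}\label{th2}
For any $r\ge1$ and any $\bfxi$, $(Q_n)$, $(\eps_n)$, the following are equivalent:
\begin{enumerate}
\item[$(i)$] $\Delta_n\to+\infty$.
\item[$(ii)$] For any $(x_0,\ldots,x_r)\in\R^{r+1}$ there are linear forms $L_n=\sum_j\ell_{j,n}X_j$ such that $L_n(\bfxi)/\eps_n\to x_0$ and $\ell_{j,n}/Q_n\to x_j$ for $1\le j\le r$.
\end{enumerate}
They hold if \Dtau{} holds and $\eps_n\gg Q_n^{-\tau}$, and they provide linear forms with $L_n(\bfxi)\sim\eps_n$ and $H(L_n)\sim Q_n$.

Assume moreover that $r=1$, that $(Q_n)$ and $(\eps_n)$ are monotonic, and that $\eps_{n+1}/\eps_n\to\al$ and $Q_{n+1}/Q_n\to\beta$ with $0<\al\le1\le\beta<+\infty$. Unless $\al$ and $\beta$ are the two roots of $X^2-tX+1$ for an integer $t\ge3$, these assertions are also equivalent to:
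\begin{enumerate}
\item[$(iii)$] There exist integers $u_n$, $v_n$ with $u_n\sim Q_n$ and $u_n\xi-v_n\sim\eps_n$.
\end{enumerate}
\end{Th}

Theorem A follows by increasing $\tau$ slightly. The exception in the last part cannot be removed (see \S\ref{subsecnec}).

With several numbers, Theorem~\ref{th1} has exceptions, which we determine completely. For $r\ge2$ and $0<\al<1<\beta$, say that $(\al,\beta)$ is \emph{exceptional} if $\tau<r$ and $1/\al$ is an algebraic integer whose other conjugates, if any, have modulus at most $1/\beta$. In particular $1/\al$ is then a Pisot number.

\begin{Th}\label{th3}
Let $r\ge2$ and $0<\al<1<\beta$, and define $\tau$ by \eqref{eqtau}. Consider the property:
\begin{equation}\label{eqP}
\text{there exist linear forms $L_n$ with $L_n(\bfxi)\sim\al^n$ and $H(L_n)\sim\beta^n$.}
\end{equation}
It follows from \Dtau, and it implies $\liminf q^{1/\tau}\|q\bfxi\|>0$. Moreover:
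\begin{enumerate}
\item[$(i)$] If $(\al,\beta)$ is not exceptional, then \eqref{eqP} is equivalent to \Dtau{} for every $\bfxi$.
\item[$(ii)$] If $(\al,\beta)$ is exceptional, then among the points $\bfxi$ with $\Q$-linearly independent coordinates and $0<\liminf q^{1/\tau}\|q\bfxi\|<+\infty$, some satisfy \eqref{eqP} and some do not.
\end{enumerate}
\end{Th}

The existence statements above come from Khintchine's classical transference theorem \cite{Khintchine}, which Bugeaud and Laurent \cite{BL} have used in the same way for exponents of inhomogeneous approximation. The main point is the necessity, which has to be deduced from a single sequence of linear forms.

These results are converses to Nesterenko's linear independence criterion \cite{Nest} when the size of $L_n(\bfxi)$ is known. The original criterion allows two exponents $0<\tau_2\le\tau_1$. Let $(Q_n)$ be an increasing sequence of positive integers with $Q_{n+1}=Q_n^{1+o(1)}$, and assume that
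\begin{equation}\label{eqN}
H(L_n)\le Q_n^{1+o(1)},\qquad Q_n^{-\tau_1+o(1)}\le|L_n(\bfxi)|\le Q_n^{-\tau_2+o(1)}.
\end{equation}
Then $\dim_\Q\Span_\Q(1,\xi_1,\ldots,\xi_r)\ge(1+\tau_1)/(1+\tau_1-\tau_2)$; see \cite{Chanta1,GM} for other proofs. For $\tau_1>\tau_2$ this bound is not the right one.

\begin{Th}\label{th4}
If \eqref{eqN} holds, then $s=\dim_\Q\Span_\Q(1,\xi_1,\ldots,\xi_r)-1$ satisfies
\begin{equation}\label{eqG}
\tau_2\le1+G+\cdots+G^{s-1},\qquad\text{where }G=\tau_1/\tau_2.
\end{equation}
Conversely, if an integer $s\ge1$ satisfies \eqref{eqG}, there exist $\bfxi\in\R^{s+1}$ with $\Q$-linearly independent coordinates and linear forms satisfying \eqref{eqN}.
\end{Th}

For $\delta=\tau_1-\tau_2>0$, Eq.~\eqref{eqG} reads $s\ge\log(1+\delta)/\log(1+\delta/\tau_2)$, and this always exceeds Nesterenko's lower bound $\tau_2/(1+\delta)$ for $s$. With $\tau_1=110$ and $\tau_2=100$, the dimension is at least $27$ instead of $11$. When the $L_n$ are the best approximations to $\bfxi$, Eq.~\eqref{eqG} is the inequality of Marnat and Moshchevitin \cite{MM} between the ordinary and uniform exponents of a linear form. Our argument gives a short proof of that inequality, and the converse part of Theorem~\ref{th4} relies on their examples.

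We prove Theorems~\ref{th1} and~\ref{th2} in \S\ref{sec2}, and Theorem~\ref{th3} in \S\ref{sec3}. In \S\ref{sec4} we compute the exponents of \cite{FR} at every point, treat linear forms small at several points, and prove Theorem~\ref{th4}.

\section{Proof of Theorems~\ref{th1} and~\ref{th2}}\label{sec2}

\subsection{Limit vectors}

Let $|\cdot|$ be the supremum norm on $\R^d$. The dual $\Lambda^*$ of a lattice $\Lambda\subset\R^d$ is the set of all $y$ such that $x\cdot y\in\Z$ for any $x\in\Lambda$. Khintchine's theorem (see \cite[Chapter V, Theorem XVII]{Cassels}) provides $\kappa>0$, depending only on $d$, with the following property: \emph{if $x\in\R^d$ and $\delta>0$ satisfy $\|x\cdot y\|\le\kappa\delta|y|$ for all $y\in\Lambda^*$, then $\dist(x,\Lambda)\le\delta$.}

Given a sequence of lattices $\Lambda_n$, we call \emph{limit vector} any limit, along a subsequence, of vectors $y_n\in\Lambda_n^*$.

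\begin{Lemma}\label{lemK}
Let $x\in\R^d$. Then $\dist(x,\Lambda_n)\to0$ if, and only if, $x\cdot y\in\Z$ for every limit vector $y$. This holds for all $x$ if, and only if, $0$ is the only limit vector, and this is equivalent to $\min\{|y|:y\in\Lambda_n^*\setminus\{0\}\}\to+\infty$.
\end{Lemma}

\begin{proof}
If $x_n\in\Lambda_n$ tends to $x$, then $x\cdot y$ is a limit of integers $x_n\cdot y_n$. Conversely, assume that $\dist(x,\Lambda_n)>\delta>0$ for infinitely many $n$. For these $n$ there is $y_n\in\Lambda_n^*$ with $t_n:=\|x\cdot y_n\|>\kappa\delta|y_n|$. The vector $y'_n=\lfloor1/(2t_n)\rfloor y_n$ satisfies $|y'_n|\le1/(2\kappa\delta)$ and $\|x\cdot y_n'\|\ge1/4$, so there is a limit vector $y$ with $x\cdot y\notin\Z$.

If $y\ne0$ then $x\cdot y\notin\Z$ for some $x$. Finally, if the minimum does not tend to infinity, then for some $C\ge1$ and infinitely many $n$ there is a non-zero vector of norm at most $C$ in $\Lambda_n^*$. It has a multiple of norm between $1$ and $2C$, which yields a non-zero limit vector. The remaining implications are clear.
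\end{proof}

We apply this to the lattices
$$\Lambda_n=\Big\{\Big(\frac{L(\bfxi)}{\eps_n},\frac{\ell_1}{Q_n},\ldots,\frac{\ell_r}{Q_n}\Big):(\ell_0,\ldots,\ell_r)\in\Z^{r+1}\Big\}.$$
In view of the identity
\begin{equation}\label{eqid}
L(q,p_1,\ldots,p_r)=qL(\bfxi)+\sum_{j=1}^r\ell_j(p_j-q\xi_j),
\end{equation}
the dual lattice $\Lambda_n^*$ consists of the vectors
$$Y_n(q,p)=\big(q\eps_n,\ Q_n(p_1-q\xi_1),\ \ldots,\ Q_n(p_r-q\xi_r)\big),\qquad(q,p)\in\Z\times\Z^r.$$
Its shortest non-zero vector has norm $\min(Q_n,\Delta_n)$. So Lemma~\ref{lemK} gives the equivalence of $(i)$ and $(ii)$ in Theorem~\ref{th2}.

Consider the norm $\calN(z)=\max(|z|,|z_1\xi_1+\cdots+z_r\xi_r|)$ on $\R^r$. If $L_n(\bfxi)\to0$, then
\begin{equation}\label{eqH}
H(L_n)=\calN(\ell_{1,n},\ldots,\ell_{r,n})+o(1).
\end{equation}
Hence $(ii)$, applied to a point $(1,z)$ with $\calN(z)=1$, gives $L_n(\bfxi)\sim\eps_n$ and $H(L_n)\sim Q_n$.

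Assume now that $\eps_n\gg Q_n^{-\tau}$ and that $\Delta_n$ is bounded along a subsequence. The corresponding integers $q$ tend to infinity, since $0<\|q\bfxi\|\ll1/Q_n$. They satisfy $q^{1/\tau}\ll Q_n$, so that $q^{1/\tau}\|q\bfxi\|\ll1$ and \Dtau{} fails. This proves the first part of Theorem~\ref{th2}.

We shall write limit vectors as $(A,y)\in\R\times\R^r$, and use two of their properties.

\begin{Lemma}\label{lemshift}
$(a)$ Assume that $\eps_{n+1}/\eps_n\to\al>0$ and $Q_{n+1}/Q_n\to\beta<+\infty$. If $(A,y)$ is a limit vector, then so is $(\al^kA,\beta^ky)$ for any $k\in\Z$.

$(b)$ Let $\eps_n=\al^n$ and $Q_n=\beta^n$. If $c=\liminf q^{1/\tau}\|q\bfxi\|$ is finite, there is a limit vector with $A\ge1$ and $|y|\le c$. In particular, \Dtau{} is equivalent to $\Delta_n\to+\infty$.
\end{Lemma}

\begin{proof}
For $(a)$, replace $Y_n(q,p)$ with $Y_{n+k}(q,p)$. For $(b)$, let $q\to+\infty$ in such a way that $q^{1/\tau}\|q\bfxi\|\to c$, and define $n$ by $1\le q\al^n<1/\al$. Then $\beta^n=\al^{-n/\tau}\le q^{1/\tau}$, so that $\beta^n\|q\bfxi\|\le c+o(1)$.
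\end{proof}

\subsection{Necessity in the univariate case}\label{subsecnec}

We finish the proof of Theorem~\ref{th2}. Clearly $(ii)$ implies $(iii)$. Assume that $(iii)$ holds and $(i)$ does not. Lemma~\ref{lemK} with $x=(1,1)$ and Lemma~\ref{lemshift} show that every limit vector $(A,B)$ satisfies
\begin{equation}\label{eqmk}
m_k:=A\al^k+B\beta^k\in\Z\qquad\text{for all }k\in\Z.
\end{equation}

Suppose first that $\al<1<\beta$, and take a non-zero limit vector. Then $AB\ne0$, since non-zero integers cannot tend to $0$. Therefore
$$m_{k+1}m_{k-1}-m_k^2=AB(\beta-\al)^2(\al\beta)^{k-1}$$
is a non-zero integer for all $k\in\Z$, which forces $\al\beta=1$. Now $(\al+\beta)m_k=m_{k+1}+m_{k-1}$, so multiplication by $\al+\beta$ preserves the non-zero ideal of $\Z$ generated by the $m_k$. Hence $t=\al+\beta$ is an integer, and $t>2$. This is the excluded case.

Suppose now that $\al=1$ or $\beta=1$. There is $C\ge1$ such that, for infinitely many $n$, some $(q,p)$ with $q\ge1$ satisfies $|Y_n(q,p)|\le C$. As above, $q\to+\infty$ with $n$. For such $n$, $q$, $p$, write $Y_m(q,p)=(A_m,B_m)$. As $m$ grows, $A_m$ decreases to $0$ and $|B_m|$ increases to $+\infty$.

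\begin{itemize}
\item If $\al<1=\beta$, let $m\le n$ be the largest index with $A_m\ge1$. It exists for large $n$ and tends to infinity with $n$, and $(A_m,B_m)$ remains bounded. We obtain a limit vector with $A\ne0$, which contradicts \eqref{eqmk} as $k\to+\infty$.
\item If $\al=1<\beta$, let $m\ge n$ be the least index with $|B_m|\ge1$. We obtain in the same way a limit vector with $B\ne0$, which contradicts \eqref{eqmk} as $k\to-\infty$.
\item If $\al=\beta=1$, let $n'>n$ be the least index with $|B_{n'}|\ge3C+1$. For $n\le m\le n'$ the vectors $(A_m,B_m)$ are bounded independently of $n$. So $|A_m+B_m|$ goes from at most $2C$ to at least $2C+1$ by steps which are uniformly $o(1)$ as $n\to+\infty$. We obtain a limit vector with $A+B\in\frac12+\Z$, which contradicts \eqref{eqmk}.
\end{itemize}
Theorem~\ref{th2} is proved. \qed

\medskip

If $\al<\beta$ are the roots of $X^2-tX+1$ with $t\ge3$, take $\xi=\beta$, $u_n=\al^n+\beta^n$ and $v_n=u_{n+1}$. Then $(iii)$ holds with $Q_n=\beta^n$ and $\eps_n=(\beta-\al)\al^n$, whereas $\Delta_n$ is bounded by Dirichlet's theorem. So the exception is needed.

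\begin{proof}[Proof of Theorem~\ref{th1}]
By Theorem~\ref{th2} and Lemma~\ref{lemshift}$(b)$, only the case where $\al$ and $\beta$ are the roots of $X^2-tX+1$ remains. Then $\tau=1$, and \Dtau{} fails by Dirichlet's theorem. The sequences do not exist either, for otherwise the integer
$$u_nv_{n+1}-u_{n+1}v_n=u_{n+1}(u_n\xi-v_n)-u_n(u_{n+1}\xi-v_{n+1})$$
would tend to $\beta-\al=\sqrt{t^2-4}\notin\Z$.
\end{proof}

\section{Proof of Theorem~\ref{th3}}\label{sec3}

In this section $\eps_n=\al^n$, $Q_n=\beta^n$ and $\theta=1/\al$. We know from Theorem~\ref{th2} that \Dtau{} implies \eqref{eqP}. We shall use the following fact, seen on the poles of the generating series:
\begin{equation}\label{eqpoles}
\text{if $\textstyle\sum_ic_i\lambda_i^n=O(\rho^n)$ with distinct $\lambda_i$ and non-zero $c_i$, then $|\lambda_i|\le\rho$ for all $i$.}
\end{equation}

\subsection{Pisot numbers}

\begin{Prop}\label{prop1}
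Assume that $L_n(\bfxi)\sim\al^n$ and $H(L_n)=O(\beta^n)$. Then $\liminf q^{1/\tau}\|q\bfxi\|>0$, and $\tau\le r$. If there is a limit vector $(A,y)$ with $A\ne0$, as is the case when \Dtau{} fails, then $\theta$ is an algebraic integer whose other conjugates have modulus at most $1/\beta$, and $A\in\Q(\theta)$.
\end{Prop}

\begin{proof}
Let $H(L_n)\le C\beta^n$. Passing to the limit in \eqref{eqid}, we get $\|A\|\le rC|y|$ for every limit vector. By Lemma~\ref{lemshift}$(a)$,
\begin{equation}\label{eqpisot}
\|A\theta^k\|\le rC|y|\beta^{-k}\qquad\text{for all }k\in\Z.
\end{equation}
If $y=0$, letting $k\to-\infty$ gives $A=0$. So the lower limit is positive by Lemma~\ref{lemshift}$(b)$, and Dirichlet's theorem yields $\tau\le r$.

Let $A\ne0$. By \eqref{eqpisot}, the series $\sum_{k\ge0}\|A\theta^k\|^2$ converges. Pisot's theorem \cite[Chapter VIII]{Cassels} asserts that in this case $\theta$ is an algebraic integer whose other conjugates have modulus less than $1$, and $A\in\Q(\theta)$. Let $m\ge1$ be an integer such that $mA$ is an algebraic integer. Put $s_k=\sum_{\sigma\ne\mathrm{id}}\sigma(mA)\sigma(\theta)^k$, where $\sigma$ ranges through the embeddings of $\Q(\theta)$. Since $mA\theta^k+s_k\in\Z$ and $s_k\to0$, we have $|s_k|=\|mA\theta^k\|\ll\beta^{-k}$ for large $k$. We conclude by \eqref{eqpoles}.
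\end{proof}

The extreme case $\tau=r$ is rigid.

\begin{Prop}\label{prop2}
Assume that $\al\beta^r=1$, $L_n(\bfxi)\sim\al^n$ and $H(L_n)=O(\beta^n)$. Then $r\le2$, the number $\al$ is an algebraic unit, and $(1,\xi_1,\ldots,\xi_r)$ is a $\Q$-basis of $\Q(\al)$. If $r=2$, this cubic field is not totally real and $H(L_n)/\beta^n$ has no limit.
\end{Prop}

\begin{proof}
Here $\tau=r$, so \Dtau{} fails by Dirichlet's theorem, and all conclusions of Proposition~\ref{prop1} hold. In particular $\|q\bfxi\|\gg q^{-1/r}$ for all $q\ge1$. By transference \cite[Chapter V]{Cassels}, this implies $|M(\bfxi)|\gg H(M)^{-r}$ for every non-zero linear form $M$.

Let $\sum_{i=0}^dc_iX^i\in\Z[X]$ be the minimal polynomial of $\al$. The form $M_n=\sum_ic_iL_{n+i}$ satisfies $H(M_n)=O(\beta^n)$ and $M_n(\bfxi)=o(\beta^{-rn})$, so it is zero for large $n$. The rational solutions of this recurrence are the sequences $\Tr(e\al^n)$ with $e\in\Q(\al)$. Hence there is a form $E\ne0$, with coefficients in $\Q(\al)$, such that
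\begin{equation}\label{eqtrace}
L_n=\sum_\sigma\sigma(\al)^n\sigma(E)\qquad\text{for large }n.
\end{equation}
Let $e$ be a non-zero coefficient of $E$. All large powers of $\al$ lie in the finitely generated group $\{x\in\Q(\al):\Tr(e\al^ix)\in\Z\text{ for }0\le i<d\}$. So $\al$ is an algebraic integer, and it is a unit since $\theta$ is one too. For $\sigma\ne\mathrm{id}$ we have $|\sigma(\al)|\le\beta$ by \eqref{eqpoles}, and $|\sigma(\al)|\ge\beta$ by Proposition~\ref{prop1}. Taking the norm gives $\al\beta^{d-1}=1$, that is $d=r+1$. Evaluating \eqref{eqtrace} at $\bfxi$ and using \eqref{eqpoles} again, we get $L_n(\bfxi)=\al^n$ for large $n$. Thus $\Span_\Q(1,\xi_1,\ldots,\xi_r)$ contains $\Q(\al)$, which has dimension $r+1$; this proves the assertion on the basis.

Let $r\ge2$, and let $\gamma\ne\gamma'$ be conjugates of $\al$ of modulus $\beta$. An automorphism of $\overline\Q$ which maps $\gamma$ to $\al$ maps every other conjugate to a number of modulus $\beta$. Therefore $\gamma/\gamma'$ is not a root of unity. In particular $\gamma$ and $\gamma'$ are not both real; say $\gamma$ is not. If $r\ge3$ we may take $\gamma'\ne\overline\gamma$, and applying the automorphism to $\gamma\overline\gamma=\gamma'\overline{\gamma'}$ gives $\al\beta=\beta^2$, which is absurd. So $r=2$ and $\gamma=\beta e^{i\varphi}$, with $\varphi/\pi$ irrational.

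Let $z_0,z_1,z_2$ be the coefficients of $\sigma(E)$, where $\sigma(\al)=\gamma$. If $H(L_n)/\beta^n\to b$, then \eqref{eqtrace} and the density of $(n\varphi)$ modulo $2\pi$ give $\max_j|2\,\mathrm{Re}(z_je^{it})|=b$ for all real $t$. We have $b>0$ since $E\ne0$. But then each equation $|2\,\mathrm{Re}(z_je^{it})|=b$ has finitely many solutions modulo $2\pi$, a contradiction.
\end{proof}

Let $r\ge2$. If \eqref{eqP} holds and \Dtau{} fails, these propositions show that $(\al,\beta)$ is exceptional. It only remains to prove part $(ii)$ of Theorem~\ref{th3}.

\subsection{Points with prescribed good approximations}

The next lemma is in the spirit of Jarn\'{\i}k's construction of points with a given order of approximation \cite{Jarnik}. We need to control the denominators as well.

\begin{Lemma}\label{lemJ}
Let $r\ge2$, $w>1/r$, $c>0$, and let $\mathcal P$ be an infinite set of primes. There exist $\xi_1,\ldots,\xi_r\in(0,1)$, linearly independent over $\Q$ together with $1$, a number $w'\in(0,w)$, primes $P_i\in\mathcal P$ with $P_{i+1}>P_i^2$, and vectors $a_i\in\Z^r$, such that:
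\begin{enumerate}
\item[$(a)$] $cP_i^{-w}\le P_i\xi_j-a_{i,j}\le2cP_i^{-w}$ for all $i\ge1$ and $1\le j\le r$.
\item[$(b)$] If $q$ is large and $\max_j|q\xi_j-p_j|<q^{-w'}$, then $(q,p)$ is an integer multiple of some $(P_i,a_i)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $w'\in(1/r,w)$ with $(1+w)/(1+w')<2$. We work in $(\R/\Z)^r$ with Lebesgue measure $\lambda$, and let $E_q$ be the open set of all $x$ with $\max_j\|qx_j\|<q^{-w'}$. For a large prime $P$ put $\delta=cP^{-1-w}$. Let $S_P$ be the union of the $P^r$ disjoint cubes $a/P+[\delta,2\delta]^r$, and $\nu_P$ the uniform probability measure on $S_P$. It tends weakly to $\lambda$ as $P\to+\infty$. Say that $q\ge1$ is \emph{attached to} $P$ if $P$ divides $q$ and $q\delta\le1/4$.

Let $q$ be an integer not attached to $P$, and $\rho=q^{-w'}$. Under $\nu_P$ the coordinates $x_j=a_j/P+t_j$ are independent. If $P$ divides $q$, then $qx_j$ has density at most $1+1/(q\delta)\le5$ on $\R/\Z$. Otherwise $qa_j$ is uniformly distributed modulo $P$. In this case $qx_j$ has density at most $1+1/(Pq\delta)$; moreover, for fixed $t_j$, the probability that $\|qx_j\|<\rho$ is at most $2\rho+1/P$. In all cases,
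$$\nu_P(E_q)\le\Big(10q^{-w'}+\frac2P\min\Big(1,\frac1{\delta q^{1+w'}}\Big)\Big)^r.$$
Summing, we obtain for any $T\ge1$
\begin{equation}\label{eqsum}
\sum_{\substack{q>T\\ q\text{ not attached to }P}}\nu_P(E_q)\ll T^{1-rw'}+P^{-r}\delta^{-1/(1+w')},
\end{equation}
with a constant independent of $T$ and $P$. The first term tends to $0$ as $T\to+\infty$. So does the second as $P\to+\infty$, because $(1+w)/(1+w')<2\le r$.

Fix $T_0$ with $\sum_{q>T_0}\lambda(E_q)<1$. We construct the primes $P_i$, and decreasing compact sets $J_i$ with negligible boundary, in such a way that
$$F_i=J_i\setminus\bigcup_{q>T_0,\ q\notin\mathcal A_i}E_q$$
has positive Lebesgue measure; here $\mathcal A_i$ is the set of integers attached to one of $P_1,\ldots,P_i$. We start with $J_0=(\R/\Z)^r$, and enumerate $\Z^r\setminus\{0\}$ as $h_0,h_1,\ldots$

Given $J_i$, choose $\eta>0$ so small that, with $U=\{x:\|h_i\cdot x\|<\eta\}$, we have $m=\lambda(F_i\setminus U)>0$. Choose $T\ge T_0+i$ such that the sum in \eqref{eqsum} is less than $m/2$ for all large $P$. Let $J'$ be obtained from $J_i$ by removing $U$ and the sets $E_q$ with $T_0<q\le T$, $q\notin\mathcal A_i$. Then $\lambda(J')\ge m$ and the boundary of $J'$ is negligible, so $\nu_P(J')>m/2$ for all large $P$. Take for $P_{i+1}$ a sufficiently large $P\in\mathcal P$, and put $J_{i+1}=J'\cap S_P$. Then $\nu_P(F_{i+1})>0$, hence $\lambda(F_{i+1})>0$.

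Finally let $(\xi_1,\ldots,\xi_r)\in\bigcap_iJ_i$. The removal of the sets $U$ gives the linear independence, and $(a)$ holds because the point lies in $S_{P_i}$. In the situation of $(b)$, the integer $q$ must be attached to some $P_i$. Then $0<q\xi_j-(q/P_i)a_{i,j}\le1/2$, so that $p=(q/P_i)a_i$.
\end{proof}

\subsection{The exceptional pairs}

Let $(\al,\beta)$ be exceptional, and $d$ be the degree of $\theta$. Then
\begin{equation}\label{eqtheta}
\|\theta^k\|\le d\beta^{-k}\qquad\text{for all }k\in\Z;
\end{equation}
this is trivial for $k<0$, and follows from $\Tr(\theta^k)\in\Z$ for $k\ge0$. Given $A>0$, we apply Lemma~\ref{lemJ} with $w=1/\tau$ and $c=d$, taking in $\mathcal P$ the least prime greater than $A\theta^k$, for each $k\ge1$. By $(a)$ and $(b)$ we have $d\le\liminf q^{1/\tau}\|q\bfxi\|\le2d$. By the prime number theorem $P_i\sim A\theta^{k_i}$ for some integers $k_i$, with $k_{i+1}-k_i\to+\infty$. Since $\theta^w=\beta$, we have
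\begin{equation}\label{eqsize}
|Y_n(P_i,a_i)|\asymp\max(\theta^{k_i-n},\beta^{n-k_i})
\end{equation}
uniformly in $i$ and $n$.

Take first $A$ transcendental. The vectors $Y_{k_i}(P_i,a_i)$ give a limit vector with first coordinate $A\notin\Q(\theta)$. By Proposition~\ref{prop1}, property \eqref{eqP} fails.

Take now $A=1$; we claim that \eqref{eqP} holds. By \eqref{eqH} it is enough to prove that the distance from $\Lambda_n$ to $\Sigma=\{(1,z):\calN(z)=1\}$ tends to $0$. For this we show that any subsequence has a further subsequence along which $\dist(x,\Lambda_n)\to0$ for some $x\in\Sigma$.

Let $i(n)$ be an index minimizing $|k_i-n|$. Consider non-zero vectors $Y_n(q,p)$ which remain bounded as $n\to+\infty$, with $q\ge0$. Then $q\to+\infty$ and $\max_j|q\xi_j-p_j|\ll\beta^{-n}\ll q^{-w}$. By $(b)$, for large $n$ the vector $Y_n(q,p)$ is an integer multiple of some $Y_n(P_i,a_i)$. By \eqref{eqsize}, $k_i-n$ is bounded, so that $i=i(n)$ for large $n$.

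After extracting, there are two cases. If $|k_{i(n)}-n|\to+\infty$, then $0$ is the only limit vector of the subsequence, and any $x\in\Sigma$ will do by Lemma~\ref{lemK}. Otherwise we may assume that $k_{i(n)}-n=k$ is constant, and that $Y_n(P_{i(n)},a_{i(n)})$ tends to a vector $(\theta^k,y)$; here $|y_1|\ge d\beta^{-k}$ by $(a)$. All limit vectors of the subsequence are integer multiples of this one. The sphere $\calN(z)=1$ contains $(\pm1,0,\ldots,0)$, and it is connected because $r\ge2$. So $z\cdot y$ takes on it every value in $[-d\beta^{-k},d\beta^{-k}]$. By \eqref{eqtheta} we can choose $z$ on this sphere with $\theta^k+z\cdot y\in\Z$, and Lemma~\ref{lemK} applies to $x=(1,z)$. Theorem~\ref{th3} is proved. \qed

\section{Exponents of Diophantine approximation}\label{sec4}

\subsection{The exponents of Fischler and Rivoal}

Four sets of positive numbers $\tau$ are attached to $\bfxi$ in \cite[\S4.3]{FR}. They are unchanged when the coordinates are permuted or multiplied by a common non-zero factor, so our normalization $\xi_0=1$ is harmless.
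\begin{itemize}
\item $\tau\in\calT_r(\bfxi)$ if there are forms with $0\ne L_n(\bfxi)\to0$, $|L_{n+1}(\bfxi)|=|L_n(\bfxi)|^{1+o(1)}$ and $|L_n(\bfxi)|\le H(L_n)^{-\tau+o(1)}$.
\item $\tau\in\calT'_r(\bfxi)$ if, for some $0<\al<1<\beta$ satisfying \eqref{eqtau}, there are forms with $|L_n(\bfxi)|^{1/n}\to\al$ and $\limsup H(L_n)^{1/n}\le\beta$.
\item $\tau\in\calT''_r(\bfxi)$ if, for every increasing sequence of positive integers $Q_n$, there are forms with $H(L_n)\le Q_n^{1+o(1)}$ and $|L_n(\bfxi)|=Q_n^{-\tau+o(1)}$.
\item $\tau\in\calT'''_r(\bfxi)$ if, whenever $\eps_n\ge Q_n^{-\tau+o(1)}$, there are forms with $H(L_n)\sim Q_n$ and $L_n(\bfxi)\sim\eps_n$.
\end{itemize}
It is proved there that
$$\calT'''_r(\bfxi)\subset\calT''_r(\bfxi)\subset\calT'_r(\bfxi)\subset\calT_r(\bfxi)\subset(0,1/\omega_0(\bfxi)],$$
and it is asked for which $\bfxi$ the suprema are equal. By \cite[Remark 1]{FHKL}, those of $\calT_r$, $\calT'_r$, $\calT''_r$ always coincide, and equal $r$ almost everywhere.

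\begin{Th}\label{th5}
For every $\bfxi$ we have
$$\calT_r(\bfxi)=\calT'_r(\bfxi)=\calT''_r(\bfxi)=(0,1/\omega_0(\bfxi)]\qquad\text{and}\qquad\calT'''_r(\bfxi)=(0,1/\omega_0(\bfxi)),$$
these intervals being empty if $\omega_0(\bfxi)=+\infty$.
\end{Th}

\begin{proof}
We may assume that $\omega=\omega_0(\bfxi)$ is finite. If $\tau<\tau'<1/\omega$, then $(\mathrm{D}_{\tau'})$ holds and Theorem~\ref{th2} gives $\tau\in\calT'''_r(\bfxi)$. From now on let $\tau=1/\omega$.

Let $(Q_n)$ be an increasing sequence of positive integers, and $\eps_n=Q_n^{-\tau}$. For any $\eta>0$ we have $\|q\bfxi\|\gg_\eta q^{-(1+\eta)/\tau}$, so that $Q_n\|q\bfxi\|\gg_\eta Q_n^{-\eta}$ whenever $q\eps_n\le1$. Hence $f_n=\log(2Q_n)/\min(1,\Delta_n)$ is $Q_n^{o(1)}$. Multiplying $Q_n$ and $\eps_n$ by $f_n$ changes $\Delta_n$ into $f_n\Delta_n$, which tends to infinity. By Theorem~\ref{th2}, $\tau\in\calT''_r(\bfxi)$.

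Finally choose $q_n\to+\infty$ with $\|q_n\bfxi\|=q_n^{-\omega+o(1)}$. Put $\eps_n=1/(2q_n)$ and $Q_n=1/(4r\|q_n\bfxi\|)$, so that $\eps_n=Q_n^{-\tau+o(1)}$. If $H(L_n)\sim Q_n$ and $L_n(\bfxi)\sim\eps_n$, then \eqref{eqid} yields an integer within $1/4+o(1)$ of $1/2$. So $\tau\notin\calT'''_r(\bfxi)$.
\end{proof}

\subsection{Linear forms small at several points}

Let $e_1,\ldots,e_k\in\R^d$ be linearly independent, with $k<d$, and let $\tau_1,\ldots,\tau_k>0$. Consider linear forms $L$ on $\R^d$, depending on an integer $Q\to+\infty$, such that
\begin{equation}\label{eqsev}
H(L)\le Q^{1+o(1)}\qquad\text{and}\qquad|L(e_j)|=Q^{-\tau_j+o(1)}\quad(1\le j\le k).
\end{equation}
When the $\tau_j$ are distinct, Fischler \cite[Theorem 2]{Fvec} has shown that their existence implies:
\begin{itemize}
\item[$(*)$] For any $\eta>0$ and any large $Q$, no non-zero point of $\Z^d$ can be written as $\sum_j\lambda_je_j+u$ with $|\lambda_j|\le Q^{\tau_j-\eta}$, $u$ orthogonal to the $e_j$, and $|u|\le Q^{-1-\eta}$.
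\end{itemize}
The converse holds at every point. This is the generalization asked for in \cite[\S2.1]{FHKL}.

\begin{Prop}
If $(*)$ holds, then for every large $Q$ there are $d$ linearly independent forms satisfying \eqref{eqsev}.
\end{Prop}

\begin{proof}
Let $e_{k+1},\ldots,e_d$ be a basis of the orthogonal complement of $e_1,\ldots,e_k$, and put $\tau_j=-1$ for $j>k$. The points $(Q^{\tau_j}L(e_j))_{1\le j\le d}$ make up a lattice $\Lambda_Q$. Its dual consists of the points $(Q^{-\tau_j}\lambda_j)_{1\le j\le d}$ with $\sum_j\lambda_je_j\in\Z^d$. By $(*)$, there is $f_Q=Q^{o(1)}$ such that the least norm of a non-zero vector of $f_Q\Lambda_Q^*$ tends to infinity. By Lemma~\ref{lemK}, every $x\in\R^d$ is a limit of points of $f_Q^{-1}\Lambda_Q$. Apply this to $d$ linearly independent points $x$ with no zero coordinate.
\end{proof}

\subsection{Nesterenko's criterion with two exponents}

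We now prove Theorem~\ref{th4}. We select the indices at which the span of consecutive forms grows, as is done for best approximations in \cite{MM,NPR}, and then estimate a single determinant.

Assume \eqref{eqN}. Expressing the coordinates of $\bfxi$ in a $\Z$-basis of the group they generate, we may assume that the forms have $s+1$ variables (the normalization $\xi_0=1$ plays no role here). Discard the first terms, so that $0<|L_n(\bfxi)|<1$ for all $n$. Then replace $L_n$ with a form among $L_1,\ldots,L_n$ whose value at $\bfxi$ has least modulus. This preserves \eqref{eqN}, and $a_n=-\log|L_n(\bfxi)|$ is now non-decreasing and tends to infinity.

Fix $0<t<\tau_2$ and $g>G$. Since $Q_{m+1}=Q_m^{1+o(1)}$, for large $m$ we have
$$a_{m+1}\le ga_m\qquad\text{and}\qquad H(L_m)+H(L_{m+1})\le e^{a_m/t}.$$
Hence the form with real coefficients
$$M_m=L_m-\frac{L_m(\bfxi)}{L_{m+1}(\bfxi)}L_{m+1}$$
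satisfies
\begin{equation}\label{eqM}
M_m(\bfxi)=0\qquad\text{and}\qquad H(M_m)\le\exp(a_m/t+a_{m+1}-a_m).
\end{equation}

The real vector space spanned by the $L_n$ with $n\ge n_0$ does not depend on $n_0$ if $n_0$ is large. Call it $V$, and let $d=\dim V\le s+1$. The integer forms in $V$ make up a lattice of $V$, and determinants are taken in a basis of this lattice. Given a large integer $m_1$, define $m_1>m_2>\cdots>m_d$ as follows: $m_j$ is the largest index less than $m_{j-1}$ such that $L_{m_j}\notin\Span(L_{m_1},\ldots,L_{m_{j-1}})$. For any fixed large $n_0$, the forms $L_{n_0},\ldots,L_{m_1}$ span $V$ as soon as $m_1$ is large enough. So these indices exist, and $m_d\to+\infty$ as $m_1\to+\infty$.

By construction $L_{m_j+1}\in\Span(L_{m_1},\ldots,L_{m_{j-1}})$ for $2\le j\le d$. Therefore
\begin{align*}
1\le|\det(L_{m_1},\ldots,L_{m_d})|&=|\det(L_{m_1},M_{m_2},\ldots,M_{m_d})|\\
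&\ll|L_{m_1}(\bfxi)|\prod_{j=2}^dH(M_{m_j}).
\end{align*}
For the last bound, use fixed linear coordinates on $V$ of which the first is $M\mapsto M(\bfxi)$.

Put $b_j=a_{m_j}$. Let $c_j=b_j-a_{m_{j+1}+1}$ for $j<d$, and $c_d=b_d$. All $c_j$ are non-negative, since $m_{j+1}+1\le m_j$. Taking logarithms and using \eqref{eqM}, we get
\begin{equation}\label{eqc}
c_1+\cdots+c_d\le\frac{b_2+\cdots+b_d}{t}+O(1).
\end{equation}
The left-hand side is at least $b_d$, so it tends to infinity with $m_1$; in particular $d\ge2$. On the other hand $b_j\le c_j+gb_{j+1}$ for $j<d$, whence $b_j\le\sum_{i=j}^dg^{i-j}c_i$ and
$$b_2+\cdots+b_d\le(1+g+\cdots+g^{d-2})(c_1+\cdots+c_d).$$
Comparing with \eqref{eqc} gives $t\le1+g+\cdots+g^{d-2}\le1+g+\cdots+g^{s-1}$. Letting $t\to\tau_2$ and $g\to G$, we obtain \eqref{eqG}.

Conversely, assume \eqref{eqG}. If $\tau_2\le s$, choose $\bfxi\in\R^{s+1}$ with $\Q$-linearly independent coordinates and $\omega_0(\bfxi)=1/s$; almost every point will do. By Theorem~\ref{th5} we have $\tau_2\in\calT''_s(\bfxi)$, which gives \eqref{eqN}.

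If $\tau_2>s$, let $\varphi(Q)$ be the least value of $|L(\bfxi)|$ for $0<H(L)\le Q$. Under condition \eqref{eqG}, the second part of \cite[Theorem 1]{MM}, which rests on Roy's work in parametric geometry of numbers, provides $\bfxi\in\R^{s+1}$ with $\Q$-linearly independent coordinates such that
$$\liminf_{Q\to+\infty}\frac{-\log\varphi(Q)}{\log Q}=\tau_2\qquad\text{and}\qquad\limsup_{Q\to+\infty}\frac{-\log\varphi(Q)}{\log Q}=\tau_1.$$
Forms $L_n$ which realize $\varphi(Q_n)$ satisfy \eqref{eqN}. Theorem~\ref{th4} is proved. \qed

\medskip

Theorem~\ref{th4} tells which pairs $(\tau_1,\tau_2)$ occur in a given dimension, and Theorem~\ref{th5} tells which pairs with $\tau_1=\tau_2$ occur at a given point. We leave open the description of all the pairs which occur at a given point.

\end{document}
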